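\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Polyhedral approximation of Legendrian cycles\\ and continuous valuations on manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\eps{\varepsilon}
\def\pt{\partial}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\MM{\mathbf{M}}
\def\FF{\mathbf{F}}
\def\cp{\mathcal{P}}
\def\cz{\mathcal{Z}}
\def\rr{\mathsf{r}}
\def\spt{\operatorname{spt}}
\def\pr{\operatorname{pr}}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{Q.E.D.}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We prove that every compactly supported Legendrian cycle of finite mass with null-homologous projection is a limit of normal cycles of finite linear combinations of simplices, whose masses are at most a constant multiple of its own. For an integral cycle the coefficients are integers. In $\RR^n$ the simplices are affine and the constant depends only on $n$.

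We deduce an intrinsic characterization of the valuations on a manifold that are given by continuous differential forms. We also prove Alesker's conjecture that continuous valuations form a sheaf.
\end{abstract}

\tableofcontents

\section{Introduction.}\setcounter{subsection}{1}

Let $X$ be a connected oriented smooth manifold of dimension $n\geq 2$. Let $\pi\colon\PP_X\to X$ be its cosphere bundle, and $\alpha$ a contact form on $\PP_X$. Denote by $\cp(X)$ the family of compact submanifolds with corners, called {\itshape polyhedra}. The theory of valuations on manifolds, founded by Alesker in \cite{A2}, sees a polyhedron $P$ through the pair of currents
$$\Lambda(P):=([P],N(P)).$$
Here $[P]$ is the integration of $n$-forms over $P$, and $N(P)$ is the normal cycle. The smooth valuations are the functionals
\begin{equation}\label{forms}
\mu(P)=\int_P\phi+\int_{N(P)}\omega
\end{equation}
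with smooth forms $\phi$ on $X$ and $\omega$ on $\PP_X$.

The continuity axiom of \cite{A2} refers to weak convergence of the pairs $\Lambda(P)$ with bounded mass, that is, with bounded total curvature. This raises two questions. What are the limits of polyhedra for this convergence? What are the continuous functionals? When only the perimeter is bounded, the answers are well known: the limits are functions of bounded variation, and the functionals are given by continuous forms \cite{FF,DMP}. The goal of this article is to answer both questions for total curvature, working with linear combinations of polyhedra.

A {\itshape chain} is a finite formal sum $f=\sum c_iP_i$ with $c_i\in\RR$ and $P_i\in\cp(X)$. We extend $\Lambda$, and every function on $\cp(X)$, to chains by linearity. A {\itshape Legendrian cycle} is a pair $\Lambda=(V,T)$ of compactly supported currents of finite mass, of dimension $n$ on $X$ and of dimension $n-1$ on $\PP_X$ respectively, such that
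\begin{equation}\label{leg}
\pt T=0,\qquad \pt V=\pi_*T,\qquad T\llcorner\alpha=0 .
\end{equation}
It is {\itshape integral} if $V$ and $T$ are integral currents. Its mass is $\MM(\Lambda):=\MM(V)+\MM(T)$. The pair $\Lambda(f)$ of any chain satisfies (\ref{leg}), and (\ref{leg}) passes to weak limits. Our main result says that there is no further condition on the limits.

\begin{theorem}\label{main}
For every compact $K\subset X$ there are a compact $K'\subset X$ and a constant $c$ with the following property. For every Legendrian cycle $\Lambda=(V,T)$ supported over $K$ there are chains $f_j$, made of smoothly imbedded simplices in $K'$, such that
$$\Lambda(f_j)\to\Lambda\ \mbox{ weakly},\qquad \MM(\Lambda(f_j))\leq c\,\MM(\Lambda).$$
If $\Lambda$ is integral, then the $f_j$ have integer coefficients. If $X=\RR^n$, then the simplices are affine and $\MM(N(f_j))\leq c(n)\,\MM(T)$.
\end{theorem}

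A quantitative form is Theorem \ref{deform}. In $\RR^n$ the current $V$ is determined by $T$ and always exists. So the theorem and the closure theorem of Federer and Fleming give the following statement. {\itshape The compactly supported integral Legendrian cycles in $\RR^n\times S^{n-1}$ are exactly the limits of normal cycles of piecewise linear constructible functions with uniformly bounded supports and total curvature.} This applies to every compact set that has a normal cycle, for instance to sets of positive reach, to subanalytic sets \cite{Fu94}, and to sets with d.c.\ boundary \cite{PR}. For Legendrian cycles in general see \cite{RZ}.

Earlier approximation theorems assume smoothness. Cheeger, M\"uller and Schrader \cite{CMS}, Z\"ahle \cite{Za} and Fu \cite{Fu93} approximate smooth objects by fat polyhedra. There the mass bound depends on the size of the curvature tensor or of the second fundamental form. Fu and Scott \cite{FS} obtained a bound by a universal multiple of the mass for graphs of $C^{1,1}$ functions of two variables, and left higher dimensions open. Two other known results involve no mass bound. By a theorem of Kashiwara \cite[Chapter 9]{KS}, subanalytic conic Lagrangian cycles are characteristic cycles of constructible functions. Weak density of real chains is essentially dual to the kernel theorem of Bernig and Br\"ocker \cite{BB}; see also \cite{AB}.

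Multiplicities are unavoidable in Theorem \ref{main}. We do not claim that the $f_j$ can be taken to be sets when $\Lambda$ is the cycle of a set. In particular we do not settle the conjecture in \cite{FS} on approximating Monge--Amp\`ere functions by single-valued piecewise linear functions.

Let us turn to valuations. We write $f_j\Rightarrow0$ if all polyhedra occurring in the chains $f_j$ lie in one compact set, the masses $\MM(\Lambda(f_j))$ are bounded, and $\Lambda(f_j)\to0$ weakly. In the terminology of \cite{A2}, a finitely additive $\mu\colon\cp(X)\to\RR$ is {\itshape continuous} if $P_j-P\Rightarrow0$ implies $\mu(P_j)\to\mu(P)$. We call a function $\mu\colon\cp(X)\to\RR$ {\itshape strongly continuous} if $f_j\Rightarrow0$ implies $\mu(f_j)\to0$. Such a function is automatically finitely additive and continuous. Complex valued functions are handled by taking real and imaginary parts.

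\begin{theorem}\label{riesz}
A function $\mu\colon\cp(X)\to\RR$ is strongly continuous if and only if it has the form (\ref{forms}) with continuous differential forms $\phi$ and $\omega$.
\end{theorem}

Thus one continuity axiom, with no differentiability assumption, forces a valuation to be an integral over the normal cycle. Example \ref{cantor} shows that the axiom has to be imposed on chains: there are continuous valuations that are not of the form (\ref{forms}).

The last result is Conjecture 2.4.5 of \cite{A2}, together with its analogue for strong continuity. As in the later literature (e.g.\ \cite{Fu16}), polyhedra are not required to be connected.

\begin{theorem}\label{sheaf}
On every smooth manifold the continuous valuations form a sheaf. So do the strongly continuous valuations.
\end{theorem}

Let us describe the proof of Theorem \ref{main}. A cubical grid in $X$ is of no use, because a staircase with steps $\eps$ has total curvature of order $1/\eps$. We work instead in $\PP_X$, with cells of size $\eps$ along the contact planes and of size $\eps^2$ across them. A Legendrian cycle does not feel the second scale. Hence the Federer--Fleming deformation replaces it by a simplicial cycle of weight $O(\eps^{1-n}\MM(T))$.

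This idea, combined with a horizontal map on a skeleton, comes from the work of Gromov \cite{Gr} and Young \cite{Yo} on Carnot groups; see also \cite{BWY,JP}. The new point is to choose the map on the skeleton so that its image lies in the normal bundles of simplices in $X$ of width $\eps$ and height $\eps^2$. The deformed cycle is then the normal cycle of a chain. Theorem \ref{riesz} follows by a duality argument of the kind used for charges in \cite{DMP,JP}. Theorem \ref{sheaf} rests on the formula for the normal cycle of an intersection \cite{Fu90,Fu16}.

The article is organized as follows. Section \ref{background} collects known facts. In Section \ref{approx} we prove Theorem \ref{main}. Section \ref{val} contains the proofs of Theorems \ref{riesz} and \ref{sheaf}, and the example.

\section{Background.}\label{background}

Nothing in this section is new. Subsection \ref{currents} lists the facts on currents that we use, Subsection \ref{assouad} states Assouad's theorem, and Subsection \ref{polyhedra} fixes the conventions on polyhedra.

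\subsection{Currents.}\label{currents}

We follow \cite{Fe}. All currents have compact support. The mass is denoted by $\MM$ and the flat norm by $\FF$. A current $S$ is normal if $\MM(S)+\MM(\pt S)<\infty$.

\begin{itemize}
\item[(a)] {\itshape Compactness} \cite[4.2.17]{Fe}. Let $S_j$ have supports in a fixed compact set, with $\MM(S_j)+\MM(\pt S_j)$ bounded. If the $S_j$ converge weakly, then they converge in the flat norm. In the top dimension this means that their densities converge in $L^1$. If the $S_j$ are integral, so is the limit.

\item[(b)] {\itshape Constancy} \cite[4.1.31]{Fe}. Suppose that, inside an open set, a normal $k$-cycle is supported in a connected oriented $k$-dimensional submanifold. Then it is there a constant multiple of this submanifold. The constant is an integer if the cycle is integral.

\item[(c)] {\itshape Homotopy} \cite[4.1.9, 4.1.14]{Fe}. Let $S$ be a normal $k$-cycle. Let $g_0,g_1$ be maps to a Euclidean space that are locally $L$-Lipschitz near $\spt S$, with $|g_1-g_0|\leq s$ on $\spt S$. Then $\MM(g_{i*}S)\leq L^k\MM(S)$, and the linear homotopy gives a current $R$ with $\pt R=g_{1*}S-g_{0*}S$ and $\MM(R)\leq sL^k\MM(S)$. It is integral if $S$ is.

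\item[(d)] {\itshape Slicing} \cite[4.3.1, 4.3.2]{Fe}. For a normal current $S$ and a Lipschitz map $g$ to $\RR^n$,
$$\int\MM\la S,g,a\ra\,da\leq C\,\MM(S),\qquad \int\FF\la S,g,a\ra\,da\leq C\,\FF(S),$$
where $C$ depends only on $n$ and the Lipschitz constant.

\item[(e)] {\itshape Homology} \cite{FF}, \cite[4.4.1]{Fe}. Normal (resp.\ integral) currents compute the real (resp.\ integral) homology of a manifold, and of a manifold relative to its boundary.
\end{itemize}

\begin{theorem}[Deformation theorem, {\cite[4.2.9]{Fe}}]\label{ff}
Let $W$ be a normal $k$-current in $\RR^D$. Then $W=Y+Q+\pt R$, where $Y$ is a finite linear combination of $k$-faces of the unit cubical lattice, $Q$ and $R$ are normal, and
$$\MM(\pt Y)+\MM(Q)\leq C(D)\,\MM(\pt W).$$
The supports of $Y,Q,R$ lie within distance $D$ of $\spt W$. If $W$ is integral, then so are $Y,Q,R$.
\end{theorem}

\subsection{Doubling spaces.}\label{assouad}

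A quasi-metric is a function $\delta(p,q)\geq0$ that vanishes exactly on the diagonal and satisfies, for some $L$,
$$\delta(q,p)\leq L\delta(p,q),\qquad \delta(p,p')\leq L(\delta(p,q)+\delta(q,p')).$$
It is doubling if every ball is covered by a bounded number of balls of half the radius.

\begin{theorem}[Assouad \cite{As}; see {\cite[12.2, 14.5]{He}}]\label{ass}
A doubling quasi-metric space admits a map $\iota$ to $\RR^D$ with
$$C^{-1}\delta(p,q)^\gamma\leq|\iota(p)-\iota(q)|\leq C\delta(p,q)^\gamma .$$
The numbers $D$, $C$ and $\gamma\in(0,1)$ depend only on $L$ and the doubling constant.
\end{theorem}

\subsection{Polyhedra and normal cycles.}\label{polyhedra}

Put $m:=n-1$. Fix a proper imbedding $X\subset\RR^d$; for $X=\RR^n$ take the identity. Let $\rr$ be the nearest point retraction of a neighborhood of $X$ onto $X$. We identify
$$\PP_X=\{(x,\xi)\mid x\in X,\ \xi\in T_xX,\ |\xi|=1\}\subset\RR^{2d},\qquad \alpha=\la\xi,dx\ra .$$
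Masses are computed in the Euclidean metrics. Over a compact set, another choice of metrics changes them by a bounded factor.

Polyhedra may be disconnected or empty. If $\dim P<n$, then $[P]=0$. The normal cycle $N(P)$ is the Lipschitz submanifold of $\PP_X$ formed by the unit vectors of the outer normal cones of $P$. It is oriented as the boundary of a thin tube around $P$, so that $\pi_*N(P)=\pt[P]$. The characteristic cycle used in \cite{A2} is the sum of $[P]$, placed on the zero section, and the cone over the antipodal image of $N(P)$. Its weak convergence is equivalent to that of $\Lambda(P)$. Hence the definition of continuity in the Introduction agrees with \cite[Definition 2.4.3]{A2}.

Finitely additive functionals on $\cp(X)$ are defined in \cite[Subsection 2.3]{A2} by means of subdivisions. They form a sheaf \cite[Proposition 2.3.2]{A2}, and $\Lambda$ is finitely additive. We need one instance of additivity. Let $B$ be a closed coordinate ball whose boundary is transversal to all strata of $P$, and let $B':=X\setminus\operatorname{int}B$. Then
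\begin{equation}\label{add}
\mu(P)=\mu(P\cap B)+\mu(P\cap B')-\mu(P\cap\pt B).
\end{equation}

\section{Deformation of Legendrian cycles.}\label{approx}

In Subsection \ref{statement} we state the quantitative form of Theorem \ref{main}. Subsection \ref{simplex} treats the cycles lying over one simplex. In Subsection \ref{psi} we map $\PP_X$ to a Euclidean space, where Theorem \ref{ff} will be applied. In Subsections \ref{thin} and \ref{lift} we map the lattice back, first to $X$ and then to $\PP_X$. The proof is completed in Subsection \ref{end}.

\subsection{The statement.}\label{statement}

Fix a compact set $K\subset X$. Choose a connected, relatively compact open set $U\supset K$ and a compact neighborhood $K'$ of $\bar U$. If $X$ is compact, take $U=X$. In this section $C$ and $c$ denote positive constants that depend only on these data, and $\eps>0$ is sufficiently small in terms of the same data. For $X=\RR^n$ all constants will depend only on $n$.

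\begin{theorem}\label{deform}
For every Legendrian cycle $\Lambda=(V,T)$ supported over $K$ and every small $\eps$, there are a chain $f$ of simplices in $K'$ and an $n$-current $S$ in $\RR^{2d}$ such that
$$\MM(N(f))\leq C\,\MM(\Lambda),\qquad T-N(f)=\pt S,\qquad \MM(S)+\MM(V-[f])\leq C\eps\,\MM(\Lambda).$$
If $\Lambda$ is integral, then $f$ has integer coefficients and $S$ is integral. If $X=\RR^n$, then the simplices are affine and $\MM(\Lambda)$ may be replaced by $\MM(T)$.
\end{theorem}

Theorem \ref{main} follows by letting $\eps\to0$.

\subsection{Cycles over a simplex.}\label{simplex}

For an imbedded simplex $\tau\subset X$ of dimension at most $m$, let $\nu(\tau)\subset\PP_X$ be the set of unit vectors normal to $\tau$ at points of its relative interior. This is an $m$-dimensional submanifold. It has two components if $\dim\tau=m$, and is connected otherwise. Over the relative interior of $\tau$, the cycle $N(\tau)$ is $\nu(\tau)$ with multiplicity one.

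The next lemma is the simplest case of Kashiwara's theorem mentioned in the Introduction.

\begin{lemma}\label{kash}
Let $\Delta\subset X$ be an imbedded $n$-simplex. Let $S$ be an integral $m$-cycle supported in the union of the sets $\nu(\tau)$, where $\tau$ runs over the proper faces of $\Delta$. Then $S=N(f)$ for an integer combination $f$ of $\Delta$ and its faces.
\end{lemma}

{\bf Proof.} Let $L_k$ be the union of the $\nu(\tau)$ with $\dim\tau\leq k$. It is closed, and it contains $\spt N(\tau)$ for these $\tau$. Also $\spt N(\Delta)\subset L_m$. Suppose that a cycle is supported in $L_k$ and that $\dim\tau=k$. By constancy, the cycle has a constant integer multiplicity on each component of $\nu(\tau)$.

First take $k=m$. For a facet $\tau$, the components of $\nu(\tau)$ consist of the outer and of the inner normals of $\Delta$. Subtracting multiples of the cycles $N(\tau)$, we may assume that $S$ vanishes on all inner components. On the outer component over $\tau$ we then have $S=c_\tau N(\Delta)$ for an integer $c_\tau$. Since $\pi(L_{m-1})$ has dimension less than $m$, we get $\pi_*S=\sum c_\tau\tau$, with the facets oriented as parts of $\pt\Delta$. This current is a cycle, so all $c_\tau$ are equal. After subtracting a multiple of $N(\Delta)$, the cycle $S$ is supported in $L_{m-1}$.

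Now let $\spt S\subset L_k$ with $k<m$. The sets $\nu(\tau)$ with $\dim\tau=k$ are connected. Subtracting multiples of the corresponding $N(\tau)$ therefore reduces the support to $L_{k-1}$. We arrive at $L_{-1}=\emptyset$. \qed

\subsection{A map to Euclidean space.}\label{psi}

For points $p=(x,\xi)$ and $q=(y,\eta)$ of $\PP_X$ put
$$\delta(p,q):=|y-x|+|\eta-\xi|+|\la\xi,y-x\ra|^{1/2}.$$
The identity
\begin{equation}\label{cocycle}
\la\xi,z-x\ra=\la\xi,y-x\ra+\la\eta,z-y\ra+\la\xi-\eta,z-y\ra
\end{equation}
shows that $\delta$ is a quasi-metric (take $z=x$ for the quasi-symmetry).

Near $x$ the manifold $X$ is a graph over $T_xX$, and $\la\xi,y-x\ra$ is a linear coordinate on $T_xX$. So a $\delta$-ball of small radius $s$ centered over $K'$ has volume comparable to $s^m\cdot s^2\cdot s^m$. Hence $\delta$ is doubling on $\pi^{-1}(K')$. For $X=\RR^n$ the volume is comparable to $s^{2n}$ when $s\leq1$ and to $s^n$ when $s\geq1$. In that case $\delta$ is doubling on the whole of $\PP_X$, with a constant depending only on $n$.

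\begin{lemma}\label{map}
There is an integer $D\geq n$, independent of $\eps$, and there is a smooth bounded map $\psi\colon\PP_U\to\RR^D$ such that

(i) $|d\psi(\zeta)|\leq C\eps^{-1}|\zeta|$ for every tangent vector $\zeta\in\ker\alpha$;

(ii) if $|\psi(p)-\psi(q)|\leq10D$, then $\delta(p,q)\leq C\eps$.
\end{lemma}

{\bf Proof.} Let $\iota$, $\gamma$, $D$ be given by Theorem \ref{ass} for $\pi^{-1}(K')$, enlarging $D$ if necessary. Choose a maximal family of points $p_i=(x_i,\xi_i)$ in $\pi^{-1}(K')$ with $\delta(p_i,p_j)\geq\eps$ for $i\neq j$. Every $q\in\PP_U$ satisfies $\delta(p_i,q)\leq C\eps$ for some $i$. Put
$$b_i(y,\eta):=b\left(\eps^{-2}|y-x_i|^2+\eps^{-2}|\eta-\xi_i|^2+\eps^{-4}\la\xi_i,y-x_i\ra^2\right).$$
Here $b\geq0$ is a fixed smooth function with compact support, equal to $1$ on an interval so large that $\sum b_i\geq1$ on $\PP_U$. On the support of $b_i$ we have $\delta(p_i,\cdot)\leq C\eps$. By the doubling property, at most $C$ of these supports contain a given point.

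Let $\zeta=(\dot y,\dot\eta)\in\ker\alpha$ be tangent at a point $(y,\eta)\in\spt b_i$. Since $\la\eta,\dot y\ra=0$,
$$|\la\xi_i,\dot y\ra|=|\la\xi_i-\eta,\dot y\ra|\leq C\eps|\zeta|.$$
It follows that $|db_i(\zeta)|\leq C\eps^{-1}|\zeta|$. The functions $\chi_i:=b_i/\sum_jb_j$ satisfy the same bound. Define
$$\psi:=\eps^{-\gamma}\sum_i\chi_i\,\iota(p_i).$$
If $q\in\spt\chi_i$, then $|\iota(p_i)-\iota(q)|\leq C\eps^\gamma$. Hence $|\psi-\eps^{-\gamma}\iota|\leq C$, which gives (ii). Since $\sum d\chi_i=0$, at the point $q$ we have $d\psi=\eps^{-\gamma}\sum d\chi_i\,(\iota(p_i)-\iota(q))$, which gives (i). \qed

\subsection{Thin simplices.}\label{thin}

Subdivide the unit cubical lattice of $\RR^D$ into simplices, periodically and without new vertices. Let $A$ be the finite complex formed by the $D$-simplices that come within distance $2D$ of $\psi(\PP_U)$, together with their faces. Denote by $A^{(k)}$ its $k$-skeleton. Each vertex belongs to at most $C$ simplices. Fix a total order on the vertices.

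For each vertex $v$ choose $q_v=(x_v,\xi_v)\in\PP_U$ with $|\psi(q_v)-v|\leq3D$. Suppose that a simplex of $A$ has $v,w$ among its vertices. By Lemma \ref{map}(ii),
\begin{equation}\label{near}
\delta(q_v,q_w)\leq C\eps,\qquad\mbox{and }\ \delta(q_v,q)\leq C\eps\ \mbox{ if $\psi(q)$ lies in this simplex.}
\end{equation}

Let $H_v:=T_{x_v}X\cap\xi_v^\perp$, a space of dimension $m$. Define an affine map $\kappa_v=(\kappa_v',\kappa_v'')\colon\RR^d\to H_v\times\RR$ by
$$\kappa_v'(y):=\eps^{-1}\pr_{H_v}(y-x_v),\qquad \kappa_v''(y):=\eps^{-2}\la\xi_v,y-x_v\ra ,$$
where $\pr$ denotes orthogonal projection. It restricts to a chart of $X$ on a neighborhood of $x_v$ whose size does not depend on $\eps$.

\begin{lemma}\label{genpos}
One can choose points $y_v\in X$, with $|y_v-x_v|\leq C\eps$, so that the following holds. Let $\sigma$ be a simplex of $A$ of dimension $k\leq n$ with last vertex $v$, and let $w$ run over the vertices of $\sigma$.

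(i) $|\kappa_v(y_w)|\leq C$.

(ii) If $k\leq m$, the points $\kappa_v'(y_w)$ span a simplex of $k$-volume at least $c$.

(iii) If $k=n$, the points $\kappa_v(y_w)$ span a simplex of $n$-volume at least $c$.
\end{lemma}

{\bf Proof.} We choose the points in order, taking $y_v$ in the chart $\kappa_v$ with $|\kappa_v(y_v)|\leq1$. Then (i) follows from (\ref{near}) and (\ref{cocycle}).

For each simplex $\sigma$ of dimension $1\leq k\leq n$ with last vertex $v$ we impose one condition on $y_v$. If $k\leq m$, the point $\kappa_v'(y_v)$ must be at distance at least $c_0$ from the affine hull of the points $\kappa_v'(y_w)$, $w\neq v$. If $k=n$, we require the same with $\kappa_v$ in place of $\kappa_v'$. In both cases the affine hull is a proper affine subspace, of $H_v$ or of $H_v\times\RR$ respectively. So each condition excludes a part of the unit ball of measure at most $Cc_0$. There are at most $C$ conditions, and they can all be met for a fixed small $c_0$.

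Let $k\leq m$. The map $\eps\kappa_v'$ is affine and does not increase distances. Hence in $\RR^d$ the point $y_v$ is at distance at least $c_0\eps$ from the affine hull of the other $y_w$. By induction on $k$, the Euclidean simplex with vertices $y_w$ has volume at least $(c_0\eps)^k/k!$.

Now let $u$ be any vertex of a simplex containing $\sigma$. The component of $y_w-x_u$ along $\xi_u$ is $O(\eps^2)$, as in (i). Its component normal to $T_{x_u}X$ is also $O(\eps^2)$, because $y_w\in X$. Thus the bounded vectors $\eps^{-1}(y_w-x_u)$ and $\kappa_u'(y_w)$ differ by $O(\eps)$. For small $\eps$, the points $\kappa_u'(y_w)$ therefore span a simplex of volume at least $c$. Taking $u=v$ gives (ii).

For (iii), apply the last statement to the face of $\sigma$ opposite to $v$, with $u=v$. It shows that the simplex in (iii) has a base of volume at least $c$. Its height is at least $c_0$ by construction. \qed

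\medskip
Using barycentric coordinates $t=\sum t_ww$, define
$$\Phi\colon A^{(n)}\to X,\qquad \Phi(t):=\rr\Big(\sum_wt_wy_w\Big).$$
Its image lies in $K'$. For $X=\RR^n$ it is affine on each simplex.

\begin{lemma}\label{phi}
Let $\sigma$ be a simplex of $A^{(n)}$ with last vertex $v$.

(i) $\Phi|_\sigma$ is a smooth imbedding, and $\|\Phi-x_v\|_{C^1(\sigma)}\leq C\eps$.

(ii) If $\dim\sigma\leq m$, there is a smooth field $\xi_\sigma(t)\in T_{\Phi(t)}X$, $t\in\sigma$, normal to $\Phi(\sigma)$, with $\|\xi_\sigma-\xi_v\|_{C^1(\sigma)}\leq C\eps$.
\end{lemma}

{\bf Proof.} (i) The affine map $p(t):=\sum t_wy_w$ satisfies $\|p-x_v\|_{C^1(\sigma)}\leq C\eps$. This gives the bound on $\Phi$. Put $e:=\Phi-p=(\rr-\mathrm{id})\circ p$. Its second derivatives are $O(\eps^2)$, and it vanishes at the vertices. So $\|e\|_{C^2(\sigma)}\leq C\eps^2$.

Let $\Pi(t)$ be the orthogonal projection onto the normal space of $X\subset\RR^d$ at $\Phi(t)$. Then $e=\Pi e$. The operator $\pr_{T_{x_v}X}\Pi(t)$ is a smooth function of $p(t)$ that vanishes when $p(t)=x_v$. Hence it is $O(\eps)$ in $C^2(\sigma)$, and $\pr_{T_{x_v}X}e$ is $O(\eps^3)$ in $C^2(\sigma)$. The linear part of $\kappa_v$ factors through $\pr_{T_{x_v}X}$ and has norm at most $\eps^{-2}$. Therefore
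\begin{equation}\label{affine}
\Big\|\kappa_v\circ\Phi-\sum_wt_w\kappa_v(y_w)\Big\|_{C^2(\sigma)}\leq C\eps .
\end{equation}
By Lemma \ref{genpos}, the affine map in (\ref{affine}) is uniformly bounded and uniformly injective. Since $\sigma$ is convex, $\kappa_v\circ\Phi$ is an imbedding for small $\eps$. Hence so is $\Phi|_\sigma$.

(ii) Put $h:=\kappa_v'\circ\Phi$ and $z:=\kappa_v''\circ\Phi$. By (\ref{affine}) and Lemma \ref{genpos}, these maps are bounded in $C^2(\sigma)$, and $dh$ is uniformly injective. So there is a unique $\ell(t)$ in the image of $dh(t)$ with $\la\ell,dh\ra=dz$, and $\ell$ is bounded in $C^1(\sigma)$. (For a vertex, $\ell=0$.) We have
$$\la\xi_v-\eps\ell,\,d\Phi\ra=\eps^2dz-\eps^2\la\ell,dh\ra=0 .$$
Let $\xi_\sigma(t)$ be the orthogonal projection of $\xi_v-\eps\ell(t)$ onto $T_{\Phi(t)}X$. It is still normal to $\Phi(\sigma)$. By (i), this projection differs from the projection onto $T_{x_v}X$ by $O(\eps)$ in $C^1(\sigma)$. This gives the bound. \qed

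\subsection{Lifting the skeleton.}\label{lift}

\begin{proposition}\label{F}
There is a continuous map $F\colon A^{(m)}\to\PP_X$ with the following properties.

(i) On each simplex $\sigma$ it is $C\eps$-Lipschitz, and $|F-q_v|\leq C\eps$ there for every vertex $v$ of $\sigma$.

(ii) For every oriented $n$-simplex $\rho$ of $A$, the cycle $F_*\pt\rho$ is the normal cycle of an integer combination of $\Phi(\rho)$ and its faces.
\end{proposition}

{\bf Proof.} Put $s_0:=1/(2n)$. A point $t\in A^{(m)}$ has at most $n$ non-zero barycentric coordinates, so one of them is at least $2s_0$. For $0<s\leq s_0$, let $\tau_s(t)$ be the simplex spanned by the vertices $w$ with $t_w>s$. It decreases as $s$ grows. The point
$$\beta(t):=\frac{\sum_w(t_w-s_0)_+\,w}{\sum_w(t_w-s_0)_+}$$
lies in the relative interior of $\tau_{s_0}(t)$, and hence in every $\tau_s(t)$. The map $\beta$ sends each simplex to itself and is $C$-Lipschitz on it. Define
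$$\eta(t):=\frac1{s_0}\int_0^{s_0}\xi_{\tau_s(t)}(\beta(t))\,ds,\qquad F(t):=\Big(\Phi(\beta(t)),\ \frac{\eta(t)}{|\eta(t)|}\Big).$$
These formulas do not depend on the choice of a simplex containing $t$.

Let $t,t'\in\sigma$, and let $v$ be a vertex of $\sigma$. By Lemma \ref{phi}(ii) and (\ref{near}), the fields $\xi_\tau$ of all faces $\tau$ of $\sigma$ are within $C\eps$ of $\xi_v$. So $|\eta-\xi_v|\leq C\eps$ on $\sigma$, and $F$ is well defined.

We compare the integrands for $t$ and $t'$. If $\tau_s(t)=\tau_s(t')$, they differ by at most $C\eps|t-t'|$, by Lemma \ref{phi}(ii). The remaining values of $s$ form a set of measure at most $\sum|t_w-t_w'|$, and there the integrands differ by at most $C\eps$. Thus $\eta$ is $C\eps$-Lipschitz on $\sigma$. Together with Lemma \ref{phi}(i), this proves (i).

The vector $\xi_{\tau_s(t)}(\beta(t))$ is normal to $\Phi(\tau_s(t))$, and hence to its face $\Phi(\tau_{s_0}(t))$. The same is then true of $\eta(t)$, so
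$$F(t)\in\nu\big(\Phi(\tau_{s_0}(t))\big).$$
Consequently the integral cycle $F_*\pt\rho$ satisfies the hypothesis of Lemma \ref{kash} with $\Delta=\Phi(\rho)$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{deform}.}\label{end}

Coefficients are integers if $\Lambda$ is integral, and real numbers otherwise.

{\itshape Step 1. Reduction to a boundary.} Let $D_U$ be the unit disc bundle of $TU$. Let $\hat\Lambda$ be the sum of $V$, placed on the zero section, and the image of $[0,1]\times T$ under the map $(s,x,\xi)\mapsto(x,s\xi)$. By (\ref{leg}), $\pt\hat\Lambda=T$.

Fix $x_0\in U$. By the Thom isomorphism, $H_n(D_U,\PP_U)$ is freely generated by the fiber over $x_0$, whose boundary is $N(\{x_0\})$. Let $\hat\Lambda$ represent $k$ times this generator. Then $k$ is the value of $\hat\Lambda$ on a fixed Thom form, so $|k|\leq C\,\MM(\Lambda)$. For $X=\RR^n$, take the Thom form to be pulled back from the fiber. It vanishes on the zero section, so $|k|\leq C(n)\MM(T)$.

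The cycle $T_0:=T-kN(\{x_0\})$ is null-homologous in $\PP_U$. By Subsection \ref{currents}(e),
$$T_0=\pt W$$
for a normal (resp.\ integral) $n$-current $W$ in $\PP_U$. We need no bound on the mass of $W$. Note that $T_0\llcorner\alpha=0$. Put $M:=\MM(T_0)$. Then $M\leq C\,\MM(\Lambda)$, and $M\leq C(n)\MM(T)$ if $X=\RR^n$.

{\itshape Step 2. The chain.} Since $T_0\llcorner\alpha=0$, the $m$-vector field of $T_0$ takes its values in $\wedge^m\ker\alpha$. Lemma \ref{map}(i) therefore gives
\begin{equation}\label{horiz}
\MM(\psi_*T_0)\leq C\eps^{-m}M,\qquad \MM\big((\mathrm{id},\eps\psi)_*T_0\big)\leq CM .
\end{equation}
Apply Theorem \ref{ff} to $\psi_*W$. We obtain a simplicial $n$-chain $Y=\sum c_\rho\rho$ of $A$ and a current $Q$ supported in the interior of $A$. With $Z:=\pt Y$, they satisfy
\begin{equation}\label{ZQ}
\psi_*T_0=Z+\pt Q,\qquad \MM(Z)+\MM(Q)\leq C\eps^{-m}M .
\end{equation}
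By Proposition \ref{F}(ii),
$$F_*Z=\sum_\rho c_\rho\,F_*\pt\rho=N(f_0)$$
for a chain $f_0$ of simplices $\Phi(\sigma)$, with coefficients in the given ring. By Proposition \ref{F}(i),
$$\MM(N(f_0))\leq C\eps^m\,\MM(Z)\leq CM .$$

{\itshape Step 3. The error.} Let $G\colon A\to\RR^{2d}$ be affine on each simplex, with $G(v)=q_v$ at the vertices. By (\ref{near}), it is locally $C\eps$-Lipschitz in the interior of $A$, and $|G\circ\psi-\mathrm{id}|\leq C\eps$ on $\PP_U$. By Proposition \ref{F}(i), $|G-F|\leq C\eps$ on $A^{(m)}$. Write
$$T_0-F_*Z=(T_0-G_*\psi_*T_0)+\pt G_*Q+(G_*Z-F_*Z).$$
We claim that each of the three terms bounds a current of mass at most $C\eps M$.

For the first term, apply Subsection \ref{currents}(c) to the cycle $(\mathrm{id},\eps\psi)_*T_0$ and the maps $(q,u)\mapsto q$ and $(q,u)\mapsto G(u/\eps)$. Both maps are locally $C$-Lipschitz near the support of this cycle, and they differ by at most $C\eps$ on it. The claim follows from (\ref{horiz}). For the second term, $\MM(G_*Q)\leq C\eps^{m+1}\MM(Q)$. For the third, the linear homotopy between $F$ and $G$, taken simplex by simplex, has mass at most $C\eps^{m+1}\MM(Z)$. In these two cases the claim follows from (\ref{ZQ}).

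Put $f_1:=f_0+k\{x_0\}$. We have shown that
$$T-N(f_1)=\pt S,\qquad \MM(S)\leq C\eps M .$$
The current $S$ is supported within $C\eps$ of $\PP_U$, and it is integral if $\Lambda$ is. Also $\MM(N(f_1))\leq CM+C|k|$.

{\itshape Step 4. The interior part.} Extend $\pi$ to a neighborhood of $\PP_X$ in $\RR^{2d}$ by $\tilde\pi(x,\xi):=\rr(x)$. By (\ref{leg}), the $n$-current $V-[f_1]-\tilde\pi_*S$ is a cycle in $X$. By constancy it equals $b[X]$, with $b$ in the coefficient ring.

If $X$ is not compact, then $b=0$, and we put $f:=f_1$. If $X$ is compact, put $f:=f_1+bX$, where $X$ is written as an integer combination of the simplices of a triangulation. Then $N(f)=N(f_1)$, because $N(X)=0$. In both cases $V-[f]=\tilde\pi_*S$, and this current has mass at most $C\eps M$. \qed

\section{Continuous valuations.}\label{val}

In Subsection \ref{repr} we prove Theorem \ref{riesz}, and in Subsection \ref{local} we prove Theorem \ref{sheaf}. Subsection \ref{ex} compares the two notions of continuity.

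\subsection{Representation by continuous forms.}\label{repr}

Let $E$ be the space of pairs $(\phi,\omega)$, where $\phi$ is a continuous $n$-form on $X$ and $\omega$ is a continuous $m$-form on $\PP_X$. With the topology of uniform convergence on compact sets, it is a separable Fr\'echet space. Its dual $E'$ consists of the pairs of compactly supported currents of finite mass. A subset of $E'$ is equicontinuous if and only if its elements have bounded masses and supports in a common compact set. On such a subset the weak$^*$ topology is metrizable, and it agrees with the weak topology of currents.

The conditions (\ref{leg}) say that a pair annihilates certain elements of $E$. So the Legendrian cycles form a weak$^*$ closed subspace $\cz\subset E'$. Hence $\cz$ is the dual of the Fr\'echet space $E/\cz_\perp$, where $\cz_\perp\subset E$ is the annihilator of $\cz$.

\medskip
{\bf Proof} of Theorem \ref{riesz}. By the remarks above, a functional (\ref{forms}) with $(\phi,\omega)\in E$ is strongly continuous.

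Conversely, let $\mu$ be strongly continuous, and let $\Lambda\in\cz$. By Theorem \ref{main}, there are chains $f_j$ in a common compact set such that the $\Lambda(f_j)$ have bounded masses and converge to $\Lambda$. If $f_j'$ is another such sequence, then $f_j-f_j'\Rightarrow0$. Taking for $f_j'$ the subsequences of $f_j$, we see that $\mu(f_j)$ is a Cauchy sequence. We also see that
$$\hat\mu(\Lambda):=\lim_j\mu(f_j)$$
does not depend on the sequence. Thus $\hat\mu$ is a linear functional on $\cz$, and $\hat\mu(\Lambda(P))=\mu(P)$.

Let $\Lambda_i\in\cz$ tend weakly to $0$, with bounded masses and with supports over a compact set $K$. Let $K'$ and $c$ be as in Theorem \ref{main}. For each $i$ choose a chain $g_i$ in $K'$ such that
$$\MM(\Lambda(g_i))\leq c\,\MM(\Lambda_i),\qquad \FF(\Lambda(g_i)-\Lambda_i)\leq1/i,\qquad |\mu(g_i)-\hat\mu(\Lambda_i)|\leq1/i .$$
Since $K'$ and $c$ do not depend on $i$, we have $g_i\Rightarrow0$. Hence $\hat\mu(\Lambda_i)\to0$. It follows that $\hat\mu$ is weak$^*$ continuous on every equicontinuous subset of $\cz$.

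Grothendieck's completeness theorem \cite[IV.6.2]{Sch} states that a linear functional with this property on the dual of a complete locally convex space is the evaluation at an element of that space. We apply it to $E/\cz_\perp$ and obtain $(\phi,\omega)\in E$ with
$$\hat\mu(V,T)=V(\phi)+T(\omega)\qquad\mbox{for all }(V,T)\in\cz .$$
In particular (\ref{forms}) holds. \qed

\begin{corollary}\label{norm}
Let $X$ be compact. On the space of strongly continuous valuations, the norm
$$\|\mu\|:=\sup\{|\mu(f)|\ :\ f\mbox{ a chain},\ \MM(\Lambda(f))\leq1\}$$
is equivalent to the infimum of the uniform norms of the pairs $(\phi,\omega)$ representing $\mu$. This space is the completion of the space of smooth valuations in the norm $\|\cdot\|$, and its dual is the space of Legendrian cycles.
\end{corollary}

{\bf Proof.} By Theorem \ref{main}, a pair of forms that vanishes on all polyhedra lies in $\cz_\perp$. So by Theorem \ref{riesz} the space in question is $E/\cz_\perp$. By the Hahn--Banach theorem, the quotient norm of $\mu$ is the supremum of $|\hat\mu|$ over the unit ball of $\cz$. By Theorem \ref{main}, this supremum lies between $\|\mu\|$ and $c\|\mu\|$. Finally, smooth forms are dense in $E$. \qed

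\subsection{The sheaf property.}\label{local}

This subsection does not use Section \ref{approx}. It applies to any smooth manifold; if $X$ is not orientable, currents are twisted by the orientation bundle.

Identify an open subset of $X$ with $\RR^n$, and the cosphere bundle over it with $\RR^n\times S^{n-1}$. For $|a|<1/2$, let $B_a$ be the closed unit ball centered at $a$, and put $B_a':=X\setminus\operatorname{int}B_a$. For a chain $f=\sum c_iP_i$ we write $f\cap B_a:=\sum c_i(P_i\cap B_a)$, and similarly for $B_a'$ and $\pt B_a$.

\begin{lemma}\label{cut}
Let $f_j\Rightarrow0$. Then there is a point $a$ such that $\pt B_a$ is transversal to all strata of all polyhedra occurring in the $f_j$, and such that along a subsequence
$$f_j\cap B_a\Rightarrow0,\qquad f_j\cap B_a'\Rightarrow0,\qquad f_j\cap\pt B_a\Rightarrow0 .$$
\end{lemma}

{\bf Proof.} The sphere $\pt B_a$ is transversal to a submanifold $L$ exactly when $a$ is a regular value of the map $L\times S^{n-1}\to\RR^n$, $(x,\nu)\mapsto x-\nu$. By Sard's theorem, almost every $a$ satisfies the transversality condition. We consider only such $a$.

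At a point $x\in P\cap\pt B_a$, the normal cone of $P\cap B_a$ is the sum of the normal cone of $P$ and the ray spanned by $x-a$. This gives the standard decomposition (see \cite{Fu90,Fu16})
\begin{equation}\label{three}
N(P\cap B_a)=N(P)\llcorner\pi^{-1}(B_a)+(u_P\circ\pi)\,N(B_a)+J_a(P).
\end{equation}
Here $u_P$ is the density of $[P]$. The current $J_a(P)$ is swept out by the shortest spherical arcs from $\xi$ to $x-a$, where $(x,\xi)\in N(P)$ and $x\in\pt B_a$. For $n=1$ this term is absent.

We express $J_a(P)$ as a slice, following \cite{Fu90}. Consider the bundle $e\colon\mathcal E\to\RR^n\times S^{n-1}$ with compact oriented fibers given by
$$\mathcal E:=\{(x,\xi,w,\varphi,\theta)\mid w\in S^{n-1},\ w\perp\xi,\ 0\leq\varphi\leq\theta\leq\pi\}.$$
Define smooth maps on $\mathcal E$ by
$$g:=x-(\cos\theta\,\xi+\sin\theta\,w)\in\RR^n,\qquad h:=(x,\ \cos\varphi\,\xi+\sin\varphi\,w)\in\RR^n\times S^{n-1}.$$
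For a current $T$ on the base, let $e^*T$ be the current on $\mathcal E$ that is locally the product of $T$ with the fiber. Then, for almost every $a$,
\begin{equation}\label{slice}
J_a(P)=\pm\,h_*\la e^*N(P),g,a\ra ,
\end{equation}
with a sign depending only on $n$. Indeed, by transversality $0<\theta<\pi$ on the slice. There $(w,\theta)$ are polar coordinates of $x-a$ about $\xi$, and $\varphi$ parametrizes the arc. So the two sides of (\ref{slice}) are carried by the same set, with multiplicity one. The part of the boundary of the right side at $\varphi=0$ is $\pt(N(P)\llcorner\pi^{-1}B_a)$, up to a universal sign. Since (\ref{three}) is a cycle, this fixes the orientation along every arc.

Formulas (\ref{three}) and (\ref{slice}) extend to chains by linearity. Let $T_j:=N(f_j)$, and let $u_j$ be the density of $[f_j]$. We treat the three terms in turn, passing to subsequences.

We may assume that the mass measures of the $T_j$ converge weakly. For almost every $a$ the limit measure does not charge $\pi^{-1}(\pt B_a)$. For these $a$, the currents $T_j\llcorner\pi^{-1}(B_a)$ tend weakly to $0$, with bounded masses.

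By Subsection \ref{currents}(a), $u_j\to0$ in $L^1$. In particular $[f_j\cap B_a]\to0$ in mass. By Fubini's theorem we may assume that $\int_{\pt B_a}|u_j|\to0$ for almost every $a$. Then the second term of (\ref{three}) tends to $0$ in mass.

Let $\chi(x)$ be a smooth function with compact support in $\RR^n$, equal to $1$ for $|x|\leq2$. The currents $S_j:=\chi\,e^*T_j$ tend weakly to $0$, and $\MM(S_j)+\MM(\pt S_j)$ is bounded. Hence $\FF(S_j)\to0$, and we may assume that $\sum_j\FF(S_j)<\infty$. By Subsection \ref{currents}(d) and (\ref{slice}), $J_a(f_j)\to0$ weakly for almost every $a$, and
$$\sup_j\int\MM(J_a(f_j))\,da<\infty .$$

The same argument applies to $B_a'$, with $x-a$ replaced by $a-x$. Let $J_a'$ be the corresponding third term. By Fatou's lemma,
$$\liminf_j\big(\MM(J_a(f_j))+\MM(J_a'(f_j))\big)<\infty$$
for almost every $a$. Fix a point $a$ with all the properties above, and pass to a subsequence along which these masses are bounded. Then $f_j\cap B_a\Rightarrow0$ and $f_j\cap B_a'\Rightarrow0$. The statement for $\pt B_a$ follows from (\ref{add}), applied to $\Lambda$. \qed

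\medskip
{\bf Proof} of Theorem \ref{sheaf}. Finitely additive functionals form a sheaf. So it suffices to show the following: if a finitely additive $\mu$ on a manifold $X$ is continuous (resp.\ strongly continuous) near every point, then it is so on $X$.

Let $f_j\Rightarrow0$. In the first case assume in addition that $f_j=P_j-P$. It is enough to find a subsequence along which $\mu(f_j)\to0$, since the argument then applies to every subsequence.

Let $K$ be a compact set containing all the polyhedra involved. Choose charts $U_1,\dots,U_l\cong\RR^n$, on each of which $\mu$ is continuous (resp.\ strongly continuous), such that their open balls $\{|x|<1/2\}$ cover $K$. Put $f_j^0:=f_j$. For $i=1,\dots,l$, apply Lemma \ref{cut} in the chart $U_i$ to the sequence $f_j^{i-1}$, passing to a subsequence each time. Let $B_i$ be the resulting ball, and put $f_j^i:=f_j^{i-1}\cap B_i'$.

The interior of $B_i$ contains the ball $\{|x|<1/2\}$ of $U_i$. So all polyhedra in $f_j^l$ are empty, and (\ref{add}) gives
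$$\mu(f_j)=\sum_{i=1}^l\Big(\mu(f_j^{i-1}\cap B_i)-\mu(f_j^{i-1}\cap\pt B_i)\Big).$$
The two chains in the $i$-th term lie in the compact subset $B_i$ of $U_i$, and both satisfy $\Rightarrow0$. In the first case each of them is the difference of a polyhedron and a fixed polyhedron. Hence every term tends to $0$. \qed

\subsection{The two notions of continuity differ.}\label{ex}

\begin{example}\label{cantor}
Let $X=\RR^2$. Replace the unit square by the four squares of side $1/32$ at its corners, and iterate. Let $\mu$ be the probability measure that gives weight $4^{-k}$ to each square of the $k$-th generation. A disc of radius $s\leq1$ centered at a point of $\spt\mu$ has measure at least $cs^{2/5}$.

{\itshape The valuation $P\mapsto\mu(P)$ is continuous.} The cycle $N(P)$ is a union of closed curves, each of length at least $2\pi$. So it can be cut into at most $C\,\MM(N(P))$ arcs of length less than $1/10$. Along such an arc, the base point moves in the direction of the normal rotated by a right angle. Hence all chords of the projected arc make an angle of at most $1/10$ with a fixed line. The projected arc therefore cannot meet all four children of a square. It meets at most $3^k$ squares of generation $k$.

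Let $P_j-P\Rightarrow0$. Then at most $L\cdot3^k$ squares of generation $k$ meet the topological boundary of $P_j$ or of $P$, with $L$ independent of $j$ and $k$. On each of the other squares, the indicator functions of $P_j$ and $P$ are constant. By $L^1$ convergence they agree there for large $j$. Thus $\limsup_j|\mu(P_j)-\mu(P)|\leq L(3/4)^k$ for every $k$.

{\itshape It is not strongly continuous.} Let $\Delta_s$ be an isosceles triangle of height $s^2$ whose base $I_s$ has length $s$. Place its incenter at a point of $\spt\mu$, and put $f_s:=\Delta_s-I_s$. The arcs of $N(\Delta_s)$ and $N(I_s)$ over the endpoints of $I_s$ cancel, up to arcs of length $O(s)$. All other parts have length $O(s)$. So $\MM(\Lambda(f_s))\leq Cs$. On the other hand, $\Delta_s\setminus I_s$ contains the disc of radius $s^2/4$ about the incenter for small $s$, so $\mu(f_s)\geq cs^{4/5}$. As $s\to0$, we get $s^{-4/5}f_s\Rightarrow0$, while $\mu(s^{-4/5}f_s)\geq c$. In particular $\mu$ is not of the form (\ref{forms}) with continuous forms.
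\end{example}

\begin{thebibliography}{99}

\bibitem{A2} S. Alesker, Theory of valuations on manifolds, II. Adv. Math. 207 (2006), 420--454; arXiv:math/0503399.

\bibitem{AB} S. Alesker, A. Bernig, The product on smooth and generalized valuations. Amer. J. Math. 134 (2012), 507--560.

\bibitem{As} P. Assouad, Plongements lipschitziens dans $\RR^n$. Bull. Soc. Math. France 111 (1983), 429--448.

\bibitem{BWY} G. Basso, S. Wenger, R. Young, Undistorted fillings in subsets of metric spaces. Adv. Math. 423 (2023).

\bibitem{BB} A. Bernig, L. Br\"ocker, Valuations on manifolds and Rumin cohomology. J. Differential Geom. 75 (2007), 433--457.

\bibitem{CMS} J. Cheeger, W. M\"uller, R. Schrader, On the curvature of piecewise flat spaces. Comm. Math. Phys. 92 (1984), 405--454.

\bibitem{DMP} T. De Pauw, L. Moonens, W. F. Pfeffer, Charges in middle dimensions. J. Math. Pures Appl. 92 (2009), 86--112.

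\bibitem{Fe} H. Federer, Geometric measure theory. Springer, 1969.

\bibitem{FF} H. Federer, W. H. Fleming, Normal and integral currents. Ann. of Math. 72 (1960), 458--520.

\bibitem{Fu90} J. H. G. Fu, Kinematic formulas in integral geometry. Indiana Univ. Math. J. 39 (1990), 1115--1154.

\bibitem{Fu93} J. H. G. Fu, Convergence of curvatures in secant approximations. J. Differential Geom. 37 (1993), 177--190.

\bibitem{Fu94} J. H. G. Fu, Curvature measures of subanalytic sets. Amer. J. Math. 116 (1994), 819--880.

\bibitem{Fu16} J. H. G. Fu, Intersection theory and the Alesker product. Indiana Univ. Math. J. 65 (2016); arXiv:1408.4106.

\bibitem{FS} J. H. G. Fu, R. C. Scott, Piecewise linear approximation of smooth functions of two variables. arXiv:1305.2220.

\bibitem{Gr} M. Gromov, Carnot--Carath\'eodory spaces seen from within. In: Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

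\bibitem{He} J. Heinonen, Lectures on analysis on metric spaces. Springer, 2001.

\bibitem{JP} A. Julia, P. Pansu, Flat compactness of normal currents, and charges in Carnot groups. Preprint, 2023.

\bibitem{KS} M. Kashiwara, P. Schapira, Sheaves on manifolds. Springer, 1990.

\bibitem{PR} D. Pokorn\'y, J. Rataj, Normal cycles and curvature measures of sets with d.c.\ boundary. Adv. Math. 248 (2013), 963--985; arXiv:1209.2305.

\bibitem{RZ} J. Rataj, M. Z\"ahle, Legendrian cycles and curvatures. J. Geom. Anal. 25 (2015); arXiv:1402.2249.

\bibitem{Sch} H. H. Schaefer, Topological vector spaces. Springer, 1971.

\bibitem{Yo} R. Young, Filling inequalities for nilpotent groups through approximations. Groups Geom. Dyn. 7 (2013), 977--1011.

\bibitem{Za} M. Z\"ahle, Approximation and characterization of generalised Lipschitz--Killing curvatures. Ann. Global Anal. Geom. 8 (1990), 249--260.

\end{thebibliography}
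\end{document}
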